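\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}

\title{Irreducible Factors of the Nekrasov--Okounkov Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Nekrasov--Okounkov polynomial of degree $n$ gives the $n$-th coefficient of an arbitrary power of the Euler product. Its integer roots are the exponents at which this coefficient vanishes. We prove that a positive proportion of its roots have degree at least $n^{1/5-o(1)}$ over $\Q$. This follows from a general criterion for integer polynomials whose roots are numbered by an analytic function. We then use the pentagonal number theorem to produce, for almost all $n$, irreducible factors of degree at least $c\sqrt n$. Finally, we show that the two-parameter Nekrasov--Okounkov polynomial has an irreducible factor of degree proportional to $n$, and that a bounded number of factors account for all but an arbitrarily small part of its degree.
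\end{abstract}

\section{Introduction}

The Macdonald identities expand the powers of the Euler product $E(q)=\prod_{k\ge1}(1-q^k)$ whose exponent is the dimension of a simple Lie algebra. In type $A$ they can be interpolated in the rank. The result is the Nekrasov--Okounkov formula \cite{Han,NO}
\begin{equation}\label{NO}
E(q)^x=\sum_{n\ge0}P_n(x)q^n,\qquad P_n(x)=\sum_{\lambda\vdash n}\ \prod_{h\in\cH(\lambda)}\Bigl(1-\frac{x+1}{h^2}\Bigr),
\end{equation}
where $\cH(\lambda)$ is the multiset of hook lengths of $\lambda$. It has a two-parameter form \cite{DH}
\begin{equation}\label{NOu}
\sum_{\lambda}q^{|\lambda|}\prod_{h\in\cH(\lambda)}\frac{(1-zu^h)(1-z^{-1}u^h)}{(1-u^h)^2}
=\prod_{k,r\ge1}\frac{(1-zu^rq^k)^r(1-z^{-1}u^rq^k)^r}{(1-u^{r-1}q^k)^r(1-u^{r+1}q^k)^r}.
\end{equation}
Lecouvey and Wahiche \cite{LW} explain both formulas, and their analogues in the other classical types, through affine Grassmannian elements and core partitions.

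A major reason for studying the $P_n$, which are also known as D'Arcais polynomials, is that their factorization governs the vanishing of Fourier coefficients. For instance, Lehmer's conjecture on Ramanujan's function $\tau$ says that $x-24$ never divides $P_n$. Serre \cite{Se} factored $P_n$ for $n\le10$ in his work on lacunary powers of $E$. In his table each polynomial is a product of linear factors and of at most one other irreducible factor, and one would like to know how much of this pattern survives for large $n$. Integer roots have been studied by Kostant \cite{Ko}, Han \cite{Han} and Heim, Neuhauser and Weisse \cite{HNW}. Roots of unity and certain other algebraic integers are excluded in \cite{HLN,HN,HS}, and recent results on the location of the roots appear in \cite{CHNST,HN2}. We know of no earlier result showing that the largest degree of an irreducible factor of $P_n$ tends to infinity. The usual tools are poorly suited to the question, because $P_n$ has at least $p$ linear factors modulo each prime $p\le n$ once its denominator is cleared.

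Our goal is to prove lower bounds that are powers of $n$. The main result, Theorem~\ref{thm:main}, states that a positive proportion of the roots of $P_n$ have degree at least $n^{1/5}(\log n)^{-\kappa}$, for an absolute constant $\kappa$ and all large $n$. The table compares it with the other results of the paper.

\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
polynomial & valid for & degree of a factor & reference\\ \hline
$P_n$ & all large $n$ & $\ge n^{1/5}(\log n)^{-\kappa}$ & Theorem~\ref{thm:main}\\ \hline
$P_n$ & all large $n$, under GRH & $\ge n^{1/2}(\log n)^{-3}$ & Proposition~\ref{prop:GRH}\\ \hline
$P_n$ & almost all $n$ & $\gg n^{1/2}$ & Theorem~\ref{thm:almost}\\ \hline
coefficient of $q^n$ in \eqref{NOu} & all large $n$ & $\gg n$ & Theorem~\ref{thm:deformed}\\ \hline
\end{tabular}
\end{center}

Only the last bound has the optimal order of magnitude. We do not prove that $P_n$ has at most one nonlinear factor, and our results do not bear on Lehmer's conjecture itself.

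The idea of deducing lower bounds for degrees from the counting of algebraic points on a transcendental curve is due to Schmidt \cite{Sch}; see also Boxall, Jones and Schmidt \cite{BJS}. We also borrow Masser's construction of an auxiliary polynomial \cite{Ma}. In those works the curve is fixed, and one concludes with a zero estimate. Here the curve changes with $n$, and we have no such estimate. We replace it by counting pairs of conjugate roots. If many roots had small degree, these pairs would give too many integral points of high multiplicity on a resultant curve.

Section~\ref{sec:2} collects the basic properties of the $P_n$. In Section~\ref{sec:3}, we prove the general criterion, which makes no reference to partitions or modular forms. In Section~\ref{sec:4}, we verify its hypotheses for $P_n$ by the saddle point method. Section~\ref{sec:5} is devoted to the behaviour of $P_n$ at primes, where the gaps in Euler's pentagonal series force ramification. In Section~\ref{sec:6}, we treat the two-parameter formula by means of torsion points on curves and the Granville--Ono theorem on cores.

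\section{Powers of the Euler product}\label{sec:2}

In this section, we fix the notation and record the two facts about $P_n$ that are used throughout. The degree of an algebraic number always means its degree over $\Q$.

Let $g_k=k(3k-1)/2$, $k\in\Z$, be the pentagonal numbers, and let $\sigma(m)$ be the sum of the divisors of $m$. Then
\[
E(q)=\sum_{k\in\Z}(-1)^kq^{g_k}=1-q-q^2+q^5+q^7-q^{12}-\cdots.
\]
We write $e(m)$ for the coefficient of $q^m$ in this series, and set
\[
L(q)=-\log E(q)=\sum_{m\ge1}\frac{\sigma(m)}mq^m,\qquad G(q)=qL'(q),\qquad A_n(x)=(-1)^nn!\,P_n(x).
\]
The following lemma is well known, with a better constant than $40$.

\begin{Lemma}\label{lem:basic}
The polynomial $A_n$ is monic of degree $n$, lies in $\Z[x]$ and maps $\Z$ into $n!\,\Z$. For $n\ge1$, its roots satisfy $|\alpha|<40n$.
\end{Lemma}

\begin{proof}
Differentiating \eqref{NO} gives $mP_m=-x\sum_{k=1}^m\sigma(k)P_{m-k}$. This shows by induction that $A_n$ is monic with integer coefficients. For $x\in\Z$, the series $E^x$ has integer coefficients. Finally, assume $|x|\ge40n$. Since $\sum_{k\ge2}\sigma(k)20^{1-k}\le\sum_{k\ge2}k^2\,20^{1-k}<\frac12$, the recurrence gives $|P_m(x)|\ge20|P_{m-1}(x)|$ for $1\le m\le n$, again by induction.
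\end{proof}

\begin{Example}
We have $A_4=x(x-1)(x-3)(x-14)$ and $A_5=x(x-3)(x-6)(x^2-21x+8)$. The root $3$ reflects Jacobi's identity for $E^3$, since $4$ and $5$ are not triangular numbers.
\end{Example}

\section{Roots with an analytic numbering}\label{sec:3}

In this section, $(A_n)$ is any sequence of monic polynomials in $\Z[x]$ such that $\deg A_n\le n$ and all roots of $A_n$ are $O(n)$. Implied constants may depend on the sequence and on the data of the next definition, and $n$ is assumed large.

\begin{Definition}\label{def:phase}
Let $U\subset\C$ be an open disc. A bounded holomorphic function $\psi$ on $U$ is a \emph{phase} for $(A_n)$ if it is the uniform limit of injective holomorphic functions $\psi_n$ on $U$ such that
\[
t\in U,\quad A_n(nt)=0\quad\Longrightarrow\quad n\psi_n(t)\in\Z .
\]
The \emph{label} of a root $\alpha\in nU$ is the integer $j(\alpha)=n\psi_n(\alpha/n)$. The phase is \emph{transcendental} if no nonzero $Q\in\C[X,Y]$ satisfies $Q(\psi(t),t)=0$ on $U$.
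\end{Definition}

Distinct roots have distinct labels, and the labels are $O(n)$. We fix a phase and a closed disc $K\subset U$. We also choose $\varrho\le1$ such that the closed $\varrho$-neighbourhood $K'$ of $K$ lies in $U$. Roots are counted without multiplicity in this section.

\subsection{An auxiliary curve}

The first lemma adapts the argument of \cite{Ma}. It uses Siegel's lemma and Gelfond's inequality, for which we refer to \cite[Sections 2.9 and 1.6]{BG}.

\begin{Lemma}\label{lem:aux}
There is a constant $C$ with the following property. Let $\Delta$ be a closed disc with centre in $K$ and radius $r\in[1/n,\varrho/8]$, and put $\lambda=\log(\varrho/4r)$. Let $d\ge1$ and $D$ be integers with
\[
D\ge Cd^2(\log n)/\lambda .
\]
Let $Z$ be a set of roots of $A_n$ in $n\Delta$, all of degree at most $d$. Then some nonzero $Q\in\Z[X,Y]$, of degree less than $D$ in each variable, satisfies $Q(j(\alpha),\alpha)=0$ for all $\alpha\in Z$. If $|Z|\ge D^3/d$, then $Q$ can be taken irreducible.
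\end{Lemma}

\begin{proof}
We have $\lambda\le\log n$. Taking $C\ge4$, we get $D\ge4d$, so that $T=\lfloor D^2/2d\rfloor\ge D^2/4d$. Choose $\min(T,|Z|)$ elements of $Z$. For each of them, the condition $Q(j(\alpha),\alpha)=0$ is equivalent to
\[
\operatorname{Tr}_{\Q(\alpha)/\Q}\bigl(\alpha^kQ(j(\alpha),\alpha)\bigr)=0,\qquad 0\le k<\deg\alpha .
\]
This gives at most $D^2/2$ linear equations in the $D^2$ coefficients of $Q$. Their coefficients are integers of size $n^{O(D)}$. By Siegel's lemma there is a nonzero solution $Q$ with coefficients $n^{O(D)}$. By Gelfond's inequality the same bound holds for every factor $Q_1$ of $Q$ in $\Z[X,Y]$. Hence, for a constant $c$ independent of $C$,
\begin{equation}\label{size}
|Q_1(n\psi_n(t),y)|\le n^{cD}
\end{equation}
whenever $t\in U$ and $y$ is either a point of $nU$ or a root of $A_n$.

We claim that if $Q_1$ vanishes at $T$ of the points $(j(\alpha),\alpha)$, $\alpha\in Z$, then it vanishes at all of them. The function $f(t)=Q_1(n\psi_n(t),nt)$ then has $T$ distinct zeros in $\Delta$. Divide it by the corresponding linear factors and apply the maximum principle on the concentric disc of radius $\varrho$. We get
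\[
|f(t)|\le n^{cD}\Bigl(\frac{2r}{\varrho-r}\Bigr)^T\le n^{cD}e^{-\lambda T}\qquad\text{for }t\in\Delta .
\]
For $\alpha\in Z$, the number $Q_1(j(\alpha),\alpha)$ is an algebraic integer of $\Q(\alpha)$, and its other conjugates are bounded by \eqref{size}. Its norm therefore has modulus at most $n^{cdD}e^{-\lambda T}$. Since $\lambda T\ge\frac14CdD\log n$, this is less than $1$ when $C>4c$, and the claim follows.

Taking $Q_1=Q$ proves the first assertion. Next, $Q$ has at most $2D$ nonconstant irreducible factors. If $|Z|\ge D^3/d$, one of them vanishes at $T$ of the points, and the claim applies to it.
\end{proof}

\subsection{Fibres with a common factor}

We use the following theorem of Binyamini, Cluckers and Novikov \cite[Theorem 2]{BCN}. There is an absolute constant $\kappa_0$ such that a plane curve of degree $\delta$, irreducible over $\Q$, has
\begin{equation}\label{BCN}
O\bigl(\delta^2H^{1/\delta}(\log H)^{\kappa_0}\bigr)
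\end{equation}
integral points in $[-H,H]^2$ for $H\ge2$, with an absolute implied constant.

\begin{Lemma}\label{lem:pairs}
Let $Q\in\Z[X,Y]$ be irreducible, of degree between $1$ and $D$ in each variable. Let $H\ge3$, $J\subset\Z\cap[-H,H]$ and $\mu>0$. The number of pairs $(j,j')\in J^2$ such that $Q(j,Y)$ and $Q(j',Y)$ have a common factor of degree at least $\mu$ is at most
\[
2|J|+O\Bigl(\Bigl(\frac{D^4}{\mu^2}+\frac{D^2H^{1/2}}{\mu}\Bigr)(\log H)^{\kappa_0+1}\Bigr).
\]
\end{Lemma}

\begin{proof}
Let $R(X,X')$ be the resultant of $Q(X,Y)$ and $Q(X',Y)$ with respect to $Y$. These two polynomials are irreducible and not proportional, so $R\ne0$. The total degree of $R$ is at most $2D^2$. At a pair $(j,j')$ as in the statement, the image of the Sylvester matrix consists of multiples of the common factor. The matrix thus has corank at least $\mu$, and its determinant $R$ vanishes at $(j,j')$ to order at least $\mu$.

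Write $R=R_1R_2$ over $\Q$, where $R_1$ collects the irreducible factors that occur with exponent greater than $\mu/2$, and $R_2$ collects the others.

Consider first the pairs at which $R_1\ne0$. There $R_2$ vanishes to order at least $\mu$. Let $R_3$ be a generic linear combination of the partial derivatives of $R_2$ of order at most $\mu/2$. Each irreducible factor of $R_2$ fails to divide one of these derivatives, so $R_3$ is coprime to $R_2$. Moreover, $R_3$ vanishes to order at least $\mu/2$ at our pairs. By B\'ezout's theorem there are at most $8D^4/\mu^2$ such pairs.

The degrees of the distinct irreducible factors of $R_1$ add up to at most $4D^2/\mu$. For $\delta\ge2$ we have $\delta^2H^{1/\delta}\ll\delta^2+\delta H^{1/2}\log H$, as one sees by comparing $\delta$ with $\log H$. By \eqref{BCN}, the pairs lying on the nonlinear factors of $R_1$ are absorbed in the error term.

It remains to consider the linear factors of $R$. Suppose that $X-x_0$ divides $R$. Then $Q(X',Y)$, which is irreducible over $\Q(X')$, divides the nonzero polynomial $Q(x_0,Y)$ in $\Q(X')[Y]$. Thus $Q(X',Y)$ is a product of a polynomial in $X'$ and a polynomial in $Y$, which is impossible. By symmetry, every line in $R=0$ defined over $\Q$ has the form $X'=aX+b$ with $a\ne0$. For such a line, the irreducible polynomials $Q(X,Y)$ and $Q(aX+b,Y)$ are proportional.

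The rational affine maps with this last property form a group. It contains no nontrivial translation, since $Q$ depends on $X$. If $a\ne1$, expand $Q$ in powers of $X-x_0$, where $x_0$ is the fixed point. At least two powers occur because $Q$ is irreducible, so $a$ is a root of unity and $a=-1$. Two distinct maps of slope $-1$ would compose to a translation. Hence there are at most two lines, and each contains at most $|J|$ pairs.
\end{proof}

\subsection{The criterion}

\begin{Theorem}\label{thm:criterion}
Assume that $(A_n)$ has a transcendental phase on $U$, and let $K\subset U$ be a closed disc.
\begin{enumerate}
\item[$(1)$] For fixed $d$ and $\varepsilon>0$, only $O(n^\varepsilon)$ roots of $A_n$ in $nK$ have degree at most $d$.
\item[$(2)$] Only $o(n)$ roots of $A_n$ in $nK$ have degree at most $n^{1/5}(\log n)^{-\kappa}$, where $\kappa$ is an absolute constant.
\end{enumerate}
\end{Theorem}

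\begin{proof}
(1) We argue as in \cite{BP}. We may assume $\varepsilon<1$. Cover $K$ by $O(n^\varepsilon)$ discs of radius $n^{-\varepsilon/2}$. Lemma~\ref{lem:aux} applies to each of them with $D$ independent of $n$. It therefore suffices to bound the number of zeros in $K'$ of $Q(\psi_n(t),t)$, uniformly for large $n$ and for nonzero $Q\in\C[X,Y]$ of degree less than $D$ in each variable. If there were no bound, we could normalize a sequence of such polynomials and extract a nonzero limit $Q_\infty$. The function $Q_\infty(\psi(t),t)$ is not identically zero, since $\psi$ is transcendental. Hurwitz's theorem then gives a contradiction.

(2) Cover $K$ by finitely many discs of radius $\varrho/8$, and fix one of them, $\Delta$. For $d\le 2n^{1/5}$, let $Z_d$ be the set of roots in $n\Delta$ whose degree lies in $(d/2,d]$. Apply Lemma~\ref{lem:aux} with $D\asymp d^2\log n$. Either $|Z_d|\ll d^5(\log n)^3$, or $|Z_d|\ge D^3/d$ and we obtain an irreducible $Q$. In the second case $Q$ involves both variables, because it vanishes at more than $D$ points with distinct abscissae and distinct ordinates.

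Since $\deg A_n\le n$, the elements of $Z_d$ fall into at most $2n/d$ conjugacy classes. By the Cauchy--Schwarz inequality, $Z_d$ contains at least $d|Z_d|^2/2n$ ordered pairs $(\alpha,\alpha')$ of conjugate elements. For each pair, the common minimal polynomial divides both $Q(j(\alpha),Y)$ and $Q(j(\alpha'),Y)$. Lemma~\ref{lem:pairs} with $\mu=d/2$ and $H=O(n)$ gives
\[
\frac{d\,|Z_d|^2}{2n}\le2|Z_d|+O\bigl((d^6+d^3n^{1/2})(\log n)^{\kappa_0+5}\bigr).
\]
In both cases we conclude that
\[
|Z_d|\ll\frac nd+d^5(\log n)^3+\bigl(n^{1/2}d^{5/2}+n^{3/4}d\bigr)(\log n)^{(\kappa_0+5)/2}.
\]
Take $\kappa=\kappa_0+2$ and fix a power of two $d_0$. Summing over the powers of two $d$ with $d_0<d\le2n^{1/5}(\log n)^{-\kappa}$, we get $O(n/d_0)+o(n)$. By (1), the roots of degree at most $d_0$ contribute $o(n)$. As $d_0$ is arbitrary, the theorem follows.
\end{proof}

\textbf{Warning.} The transcendence of the phase cannot be dropped. The polynomials $x(x-1)\cdots(x-n+1)$ have the phase $\psi(t)=t$ and satisfy all the conclusions of Lemma~\ref{lem:basic}.

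\section{The phase of the Nekrasov--Okounkov polynomials}\label{sec:4}

We return to the polynomials of Section~\ref{sec:2}. We construct a phase from two saddle points of Cauchy's integral, and we show that it is transcendental because $G$ cannot be continued beyond the unit circle.

\subsection{Two saddle points}

\begin{Lemma}\label{lem:circle}
The function $\theta\mapsto|E(e^{i\theta}/4)|$ attains its maximum on $[0,\pi]$ at a single point $\theta_0$. This point lies in $(0,\pi)$, and the second derivative is negative there.
\end{Lemma}

\begin{proof}
Put $c=\cos\theta$ and let $T_k$ be the Chebyshev polynomials. Then $|E(e^{i\theta}/4)|^2$ equals
\[
\Phi(c)=\sum_{m,m'}e(m)e(m')4^{-m-m'}T_{|m-m'|}(c)
=\text{const}-\frac{15}{32}c-\frac14c^2+\frac{T_5(c)}{512}+\Phi_1(c).
\]
Here $\Phi_1$ comes from the unordered pairs $\{1,5\}$, $\{2,5\}$, $\{0,7\}$, $\{1,7\}$, $\{2,7\}$, $\{5,7\}$ and from the pairs $m\neq m'$ with an entry at least $12$. On $[-1,1]$ we have $|T_k'|\le k^2$ and $|T_k''|\le k^2(k^2-1)/3$. Bounding the first five pairs separately and the rest together, we get
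\begin{align*}
|\Phi_1'|&\le0.0079+0.0011+0.0060+0.0011+0.0002+0.0001<0.02,\\
|\Phi_1''|&\le0.040+0.003+0.096+0.013+0.002+0.002<0.2 .
\end{align*}
It follows that $\Phi'(-1)\ge\frac1{32}+\frac{25}{512}-0.02>0$, and that $\Phi'\le-\frac3{32}+\frac{25}{512}+0.02<0$ on $[-\frac34,1]$. On $[-1,-\frac34]$ we have $T_5''(c)=40c(8c^2-3)<0$, so $\Phi''<-0.3$. Thus $\Phi$ has a unique maximum, which lies in $(-1,-\frac34)$ and is nondegenerate.
\end{proof}

Set $q_0=e^{i\theta_0}/4$. The tangential derivative of $\log|E|$ vanishes at $q_0$, and its radial derivative is positive by Hopf's lemma. Hence $G(q_0)$ is a negative real number, and we put $t_0=-1/G(q_0)>0$. The critical points in $q$ of
\[
S(q,t)=-tL(q)-\log q
\]
are the solutions of $tG(q)=-1$. By Lemma~\ref{lem:circle}, $q_0$ is a nondegenerate critical point for $t=t_0$. For $t$ near $t_0$ it therefore extends to a holomorphic family $q_+(t)$ of critical points. We write
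\[
q_-(t)=\overline{q_+(\bar t\,)},\qquad S_+(t)=S(q_+(t),t),\qquad S_-(t)=\overline{S_+(\bar t\,)},\qquad\psi=\frac{S_+-S_-}{2\pi i}.
\]

\begin{Proposition}\label{prop:saddle}
On a small disc $U_0$ centred at $t_0$ there are holomorphic functions $\psi_n$, real on the real axis and converging uniformly to $\psi$, such that for large $n$ and $t\in U_0$
\[
P_n(nt)=0\iff n\psi_n(t)\in\Z .
\]
\end{Proposition}

\begin{proof}
Cauchy's formula on $|q|=\frac14$ gives $P_n(nt)=I_+(t)+I_-(t)$, where
\[
I_+(t)=\frac1{2\pi}\int_0^\pi e^{nS(e^{i\theta}/4,\,t)}\,d\theta,\qquad I_-(t)=\overline{I_+(\bar t\,)}.
\]
For $t=t_0$, the real part of $S$ on the half circle has a unique nondegenerate maximum, at the interior critical point $q_0$. For $t$ near $t_0$, deform the half circle slightly near $q_0$ so that it passes through $q_+(t)$. The real part of $S$ then has a unique nondegenerate maximum at $q_+(t)$. Laplace's method yields
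\[
I_+(t)=n^{-1/2}e^{nS_+(t)}\bigl(c(t)+o(1)\bigr)
\]
uniformly on a small disc $U_0$, with $c$ holomorphic and bounded away from $0$ and $\infty$. So $-I_+/I_-$ has a holomorphic logarithm of the form $2\pi in\psi+O(1)$, which we call $2\pi in\psi_n$. The function $\psi_n$ is real for real $t$, because $|I_+|=|I_-|$ there. Finally, $P_n(nt)=0$ if and only if $-I_+/I_-=1$.
\end{proof}

\subsection{Transcendence of the phase}

\begin{Lemma}\label{lem:trans}
The function $\psi$ is transcendental.
\end{Lemma}

\begin{proof}
Since $q_\pm$ are critical points, we have $S_\pm'=-L(q_\pm)$. Therefore
\[
2\pi i\,(t\psi'-\psi)=\log q_+-\log q_- .
\]
Assume that $\psi$ is algebraic. As $t=-1/G(q_+)$, we get $q_-=h(q_+)$ with
\[
h(q)=q\exp a(G(q))
\]
for some algebraic function $a$. Near $q_0$ we have $G(h(q))=G(q)$, so $h$ is not constant. Also $h(q_0)=\bar q_0\ne q_0$.

Remove from the unit disc the origin and the discrete set of points that $G$ maps to branch points or poles of $a$. Let $\pi\colon W\to\C$ be the universal cover of what remains. Then $h$ extends holomorphically to $W$. Let $\Omega$ be the component of $\{|h|<1\}$ containing the base point. The identity $G\circ h=G\circ\pi$ holds on $\Omega$.

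We claim that $\Omega=W$. Otherwise $\Omega$ has boundary points in $W$, and $|h|=1$ at these points. They do not form a discrete set, by the maximum principle, so $h'(w)\ne0$ at one of them. Near $w$ the map $h$ is biholomorphic, and $\Omega$ contains the side on which $|h|<1$. Hence $G$ is bounded on the part of the unit disc close to $h(w)$, and so is $L$. This is absurd, because $E$ tends radially to $0$ at every root of unity.

Now fix a component of the preimage in $W$ of a small punctured disc about $0$. There $a(G(q))$ is a convergent Puiseux series in $q$, with finitely many negative powers. If a negative power occurred, $|h|$ would tend to infinity along a suitable ray. So $a(G(q))$ is bounded, and $h\to0$ as $q\to0$. Since $G(q)=q+O(q^2)$ is injective near $0$, the identity $G\circ h=G\circ\pi$ forces $h=\pi$ there. Then $h=\pi$ on all of $W$, which contradicts $h(q_0)\ne q_0$.
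\end{proof}

We can now prove the main result.

\begin{Theorem}\label{thm:main}
There are constants $0<a<b$, $c>0$ and $\kappa$ with the following properties.
\begin{enumerate}
\item[$(1)$] The polynomial $P_n$ has $(c+o(1))n$ distinct roots in $[an,bn]$.
\item[$(2)$] All but $o(n)$ of them have degree at least $n^{1/5}(\log n)^{-\kappa}$ over $\Q$.
\item[$(3)$] For fixed $d$ and $\varepsilon>0$, only $O(n^\varepsilon)$ of them have degree at most $d$.
\end{enumerate}
In particular, for all large $n$, $P_n$ has an irreducible factor over $\Q$ of degree at least $n^{1/5}(\log n)^{-\kappa}$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:trans}, $\psi$ is not constant. Choose a real $t_1>0$ in $U_0$ with $\psi'(t_1)\ne0$. Let $U$ be a disc about $t_1$, relatively compact in $U_0$ and not containing $0$, on which $|\psi'-\psi'(t_1)|\le\frac13|\psi'(t_1)|$. Since $\psi_n'\to\psi'$ uniformly on $U$, the functions $\psi_n$ are injective on $U$ for large $n$. Thus $\psi$ is a transcendental phase on $U$ for the polynomials $A_n$ of Lemma~\ref{lem:basic}.

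Let $K$ be a smaller concentric closed disc, with real diameter $[a,b]$. Each $\psi_n$ is real and strictly monotonic on $[a,b]$. By Proposition~\ref{prop:saddle}, $P_n$ has $n|\psi_n(b)-\psi_n(a)|+O(1)$ distinct roots in $[an,bn]$. This proves (1), and Theorem~\ref{thm:criterion} gives (2) and (3).
\end{proof}

\begin{Remark}
Assertion (3) with $d=1$ says that the $n$-th coefficient of $E^m$ vanishes for only $O(n^\varepsilon)$ integers $m\in[an,bn]$. The theorem also applies to the hook length formulas of the other untwisted classical types \cite{LW,Pe}. Their coefficients are the polynomials $P_n(2t^2\pm t)$ in the rank $t$, and the degree of a root $t$ is at least that of $2t^2\pm t$.
\end{Remark}

\section{Reduction modulo primes}\label{sec:5}

In this section, we raise the exponent from $1/5$ to $1/2$, first under the generalized Riemann hypothesis and then unconditionally for almost all $n$.

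\subsection{Split primes}

\begin{Proposition}\label{prop:GRH}
Assume the Riemann hypothesis for Dedekind zeta functions. Then only $o(n)$ roots of $P_n$ have degree between $2$ and $n^{1/2}(\log n)^{-3}$. Consequently, Theorem~\textup{\ref{thm:main}(2)} holds with the bound $n^{1/2}(\log n)^{-3}$.
\end{Proposition}

\begin{proof}
Fix $\delta\in(0,\frac12)$ and let $p$ run over the primes in $((1-\delta)n,n]$. By Lemma~\ref{lem:basic}, $x^p-x$ divides $A_n$ modulo $p$. So $A_n$ has at least $2p-n\ge(1-2\delta)n$ simple roots in $\mathbb F_p$. For a monic irreducible factor $g$ of degree $d_g$, let $\nu_g(p)$ be the number of its simple roots in $\mathbb F_p$. Counting factors with multiplicity, we have
\begin{equation}\label{deficit}
\sum_g\bigl(d_g-\nu_g(p)\bigr)\le2\delta n .
\end{equation}
The field $\Q[x]/(g)$ has at least $\nu_g(p)$ primes of norm $p$, and its discriminant $\mathcal D$ satisfies $\log|\mathcal D|\le d_g^2\log(80n)$. Under our hypothesis, the prime ideal theorem reads \cite{LO}
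\[
\sum_{N\mathfrak p\le X}\log N\mathfrak p=X+O\bigl(X^{1/2}\log X\,(\log|\mathcal D|+d_g\log X)\bigr).
\]
Hence the mean of $\nu_g(p)$ with weights $\log p$ is at most $1+O_\delta(d_g^2n^{-1/2}\log^2n)$. For large $n$ and $2\le d_g\le n^{1/2}(\log n)^{-3}$, this is at most $3d_g/4$. Averaging \eqref{deficit} shows that these factors have total degree at most $8\delta n$. Since $\delta$ is arbitrary, the first assertion follows. The second then follows from Theorem~\ref{thm:main}(3).
\end{proof}

\subsection{Pentagonal numbers and ramification}

Let $b(r)$ be the coefficient of $q^r$ in $E(q)L(q)$, that is,
\[
b(r)=\sum_{g_k<r}(-1)^k\,\frac{\sigma(r-g_k)}{r-g_k}.
\]
We write $v_p$ for the $p$-adic valuation, normalized by $v_p(p)=1$.

\begin{Proposition}\label{prop:ram}
Let $p\ge5$ be a prime and let $n=\ell p+r$ with $0\le\ell,r<p$. Assume that $v_p(b(r))=0$, and that the least pentagonal number congruent to $r$ modulo $p$ is $r+sp$ with $1\le s\le\ell$. Then $P_n$ has an irreducible factor over $\Q_p$ of degree $s+1$, whose roots satisfy $v_p(\alpha-1)=s/(s+1)$.
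\end{Proposition}

\begin{proof}
The series $M(q)=L(q)-L(q^p)/p$ has $p$-integral coefficients, since its $m$-th coefficient is the sum of $1/d$ over the divisors $d$ of $m$ prime to $p$. It agrees with $L$ below degree $p$. From
\[
E(q)^{1+pY}=E(q^p)^Y\,E(q)\exp(-pYM(q))
\]
we obtain
\[
F(Y):=P_n(1+pY)=\sum_{j=0}^{\ell}\ \sum_{i\ge0}P_j(Y)\,\frac{(-pY)^i}{i!}\,[q^{n-pj}]\,E(q)M(q)^i .
\]
For $j\le\ell<p$, the polynomial $P_j$ is $p$-integral of degree $j$, and its leading coefficient is a unit. For $i\ge1$ we have $v_p(p^i/i!)\ge1+\frac34(i-1)$. We deduce three facts about $F$.
\begin{itemize}
\item It is $p$-integral and congruent to $\sum_je(n-pj)P_j(Y)$ modulo $p$. By the definition of $s$, this reduction has degree exactly $\ell-s$.
\item The coefficient of $Y^{\ell+1}$ is congruent to $\pm p\,b(r)/\ell!$ modulo $p^2$, so it has valuation $1$.
\item For $i\ge2$, the coefficient of $Y^{\ell+i}$ has valuation at least $1+\frac34(i-1)$, which exceeds $1+\frac{i-1}{s+1}$.
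\end{itemize}
Hence the segment from $(\ell-s,0)$ to $(\ell+1,1)$ is an edge of the Newton polygon of $F$. It corresponds to a factor of degree $s+1$ whose roots have valuation $-1/(s+1)$. Such a factor is irreducible over $\Q_p$.
\end{proof}

\begin{Example}
For $p=11$ and $r=4$ we have $b(4)=-13/12$, and the least pentagonal number in the class is $15$. Thus $P_n$ has a ramified quadratic factor over $\Q_{11}$ whenever $n\equiv4\pmod{11}$ and $15\le n<121$.
\end{Example}

\subsection{Almost all degrees}

We use the large sieve in the following form \cite{Ga}. For each prime $p\le y$, let $\Omega_p$ be a set of residues modulo $p$, and put $\mu=\sum_p|\Omega_p|/p$. Let $\omega(n)$ be the number of primes $p\le y$ with $n\bmod p\in\Omega_p$. Then $\sum_{N<n\le2N}(\omega(n)-\mu)^2\ll(N+y^2)\mu$. In particular,
\begin{equation}\label{sieve}
\omega(n)\ge\mu/2\quad\text{for all but }O\bigl((N+y^2)/\mu\bigr)\text{ integers }n\in(N,2N].
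\end{equation}

\begin{Lemma}\label{lem:b}
The integers $r$ with $b(r)=0$ have density zero.
\end{Lemma}

\begin{proof}
Let $N$ be large and $y=2\sqrt N\log N$. For primes $p\in(y/2,y]$, take $\Omega_p=\{g_k:1\le k\le\sqrt N/2\}$. Since $g_k-g_{k'}=\frac12(k-k')(3k+3k'-1)$, the pentagonal numbers below $2N$ are pairwise incongruent modulo $p$. Thus $\mu\gg\sqrt N/\log N$. By \eqref{sieve}, for all but $o(N)$ integers $r\in(N,2N]$ we can write $r-g_k=pm$ for some such $p$ and $k$.

Here $1\le m\le2\sqrt N/\log N$, so $\sigma(m)\le m(1+\log m)<p$. Hence $\sigma(pm)=(p+1)\sigma(m)$ is prime to $p$. No other denominator in the sum defining $b(r)$ is divisible by $p$. Therefore $v_p(b(r))=-1$.
\end{proof}

\begin{Theorem}\label{thm:almost}
There is a constant $c>0$ such that, for all $n\le N$ with $O(\sqrt N\log N)$ exceptions, at least $cn/\log n$ roots of $P_n$ have degree at least $c\sqrt n$ over $\Q$.
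\end{Theorem}

\begin{proof}
It suffices to treat $n\in(N,2N]$ with $N$ large. Put $X=\sqrt{2N}$. Consider the primes $p\in(X,2X]$, all of which satisfy $p^2>n$, and let $m\asymp X/\log X$ be their number.

Take an integer $k\in[X/24,X/12]$ and let $r\in[0,p)$ be the residue of $g_k$. We have $24g_k+1=(6k-1)^2$ and $0<6k-1<p/2$. So $g_k$ is the least pentagonal number in its class, and distinct $k$ give distinct $r$. Moreover, $X^2/576\le g_k\le N$. If we write $g_k=r+sp$, then $s\ge X/1152-1$, and $s\le\lfloor n/p\rfloor$ for every $n>N$ with $n\equiv r\pmod p$.

Let $\eta>0$ be a small constant. By completing the Gauss sums in the usual way, the number of $k$ with $r\le\eta X$ is $\eta X^2/24p+O(\sqrt X\log^2X)$, which is at least $\eta X/50$. This gives at least $\eta Xm/50$ pairs $(p,r)$.

We discard the pairs with $v_p(b(r))\ne0$. By Lemma~\ref{lem:b}, only $o(Xm)$ pairs have $b(r)=0$. If $b(r)\neq0$, then $\operatorname{lcm}(1,\dots,r)\,b(r)$ is a nonzero integer of size $e^{O(r)}$, so it has $O(r/\log X)$ prime factors greater than $X$. Summing over $r\le\eta X$ accounts for $O(\eta^2Xm)$ pairs. For $\eta$ small enough, at least $\eta Xm/100$ pairs remain.

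Let $\Omega_p$ be the set of remaining residues for $p$. Then $\mu\gg X/\log X$. By \eqref{sieve}, for all but $O(\sqrt N\log N)$ values of $n$, Proposition~\ref{prop:ram} applies to $\gg X/\log X$ of our primes, each time with $s+1\ge X/1152$.

For such an $n$, let $V$ be the product of the distinct monic irreducible factors of $A_n$ over $\Q$ of degree at least $X/1152$. Then $V(1)\ne0$. For each of the primes above, the $p$-adic factor given by Proposition~\ref{prop:ram} divides $V$, so $p^s$ divides $V(1)$. Hence $\log|V(1)|\gg X^2\gg n$. On the other hand, $|V(1)|\le(41n)^{\deg V}$ by Lemma~\ref{lem:basic}. Thus $\deg V\gg n/\log n$.
\end{proof}

\section{Cores and the two-parameter formula}\label{sec:6}

In this last section, roots of unity take over the role played by primes in Section~\ref{sec:5}, and this leads to factors of linear degree. Let $N_n(z,u)$ be the coefficient of $q^n$ in \eqref{NOu}. For $\lambda\vdash n$, the product $\prod_{h\in\cH(\lambda)}(1-u^h)$ divides $\prod_{i=1}^n(1-u^i)$. Hence
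\[
B_n(z,u)=z^nN_n(z,u)\prod_{i=1}^n(1-u^i)^2
\]
lies in $\Z[z,u]$. It has degree at most $2n$ in $z$ and at most $n(n+1)$ in $u$. By the hook length formula, $B_n(z,1)=(-1)^nn!\,(1-z)^{2n}$.

\begin{Lemma}\label{lem:roots}
Let $\zeta$ be a primitive $k$-th root of unity, with $n/2<k\le n$. Then $B_n(z,\zeta)$ has degree $2n$ and is divisible by $(1-z^k)^2$.
\end{Lemma}

\begin{proof}
With $\chi(z,u)=(1-zu)(1-z^{-1}u)/(1-u)^2$, the right-hand side of \eqref{NOu} equals
\[
\exp\sum_{m\ge1}\frac{\chi(z^m,u^m)}{m}\,\frac{q^m}{1-q^m}.
\]
Modulo $q^{n+1}$, only the term $m=k$ has a pole at $u=\zeta$. Since $n<2k$, the difference $N_n-\frac1k\chi(z^k,u^k)N_{n-k}$ is regular at $u=\zeta$. So $B_n(z,\zeta)$ is a nonzero constant times $(1-z^k)^2z^{n-k}N_{n-k}(z,\zeta)$. The coefficient of $z^{n-k}$ in $N_{n-k}(z,\zeta)$ is $\sum_{\lambda\vdash n-k}\prod_h|1-\zeta^h|^{-2}$, which is positive.
\end{proof}

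A \emph{torsion point} is a pair of roots of unity. Beukers and Smyth \cite{BS} proved that an irreducible $g\in\C[z,u]$ has at most $22\,V(g)$ torsion points, where $V(g)$ is the area of its Newton polygon, unless it defines a \emph{torsion coset} $z^au^b=\omega$, with $a,b$ coprime integers and $\omega$ a root of unity.

\begin{Lemma}\label{lem:cosets}
If a torsion coset of positive degree in $z$ is a component of $B_n=0$, then it is one of the curves $z=u^t$ with $t\in\{\pm1,\pm2,\pm3\}$, and its multiplicity is at most $2$.
\end{Lemma}

\begin{proof}
The only root of $B_n(z,1)$ is $z=1$, so the coset has the form $z=u^t$ with $t\in\Z$. We have $t\ne0$, since $N_n(1,u)$ is the number of partitions of $n$.

Assume $|t|\ge4$. Only the $|t|$-cores of size $n$ contribute to $N_n(u^t,u)$, and their hook lengths are not divisible by $t$. Each of their terms therefore equals $1$ when $u$ is a primitive $|t|$-th root of unity. By the theorem of Granville and Ono \cite{GO}, there is a $|t|$-core of every size. Thus $N_n(u^t,u)\ne0$.

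The bound on the multiplicity follows from Lemma~\ref{lem:roots} with $k=n$.
\end{proof}

\begin{Theorem}\label{thm:deformed}
There is an absolute constant $C$ with the following property. If $\sqrt n\le H<n/2$, then some family of at most $Cn/H$ irreducible factors of $B_n$ in $\C[z,u]$ has total degree in $z$ at least $2n-CH$. In particular, $B_n$ has an absolutely irreducible factor of degree $\gg n$ in $z$, and only $O(\sqrt n)$ of its irreducible factors involve $z$.
\end{Theorem}

\begin{proof}
We may assume that $n$ is large. Let $\zeta$ run over the roots of unity whose order $k$ lies in $(n-H,n]$. Their number is $m=\sum_k\varphi(k)\gg Hn$. List the irreducible factors $g$ of $B_n$ with multiplicity, and let $d_g$ and $e_g$ be their degrees in $z$ and in $u$.

For each $\zeta$, Lemma~\ref{lem:roots} allows us to write $(1-z^k)^2=\prod_gf_g$, where $f_g$ divides $g(z,\zeta)$. Put $\nu_g(\zeta)=\deg f_g\le d_g$. Then
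\[
\sum_g\bigl(d_g-\nu_g(\zeta)\bigr)=2(n-k)\le2H .
\]
Averaging over $\zeta$, we see that the factors for which the mean of $\nu_g$ is less than $d_g/2$ have total degree in $z$ at most $4H$. By Lemma~\ref{lem:cosets}, the torsion cosets contribute at most $12$ to the degree in $z$.

Let $g$ be any other factor with $d_g\ge1$. Each $f_g$ has at least $\nu_g(\zeta)/2$ distinct roots, all of them roots of unity. So $g$ has at least $md_g/4$ torsion points. The theorem of Beukers and Smyth gives $md_g/4\le22\,d_ge_g$, that is, $e_g\ge m/88$. Since $\sum_ge_g\le n(n+1)$, there are $O(n/H)$ such factors. This proves the first assertion. The other two follow by taking $H$ equal to a small multiple of $n$, and $H=\sqrt n$.
\end{proof}

\end{document}
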